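# Random intersections of quadrics and the gap probability at zero: short proofs from an arctangent identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Lerario and Lundberg on the Betti numbers of a random intersection of quadrics and on the derivative at zero of the Gaussian gap probability. The probabilistic estimates come from applying $\arctan x+\arctan(1/x)=\frac\pi2\operatorname{sgn}x$ to the pivots of a tridiagonal matrix. We use no eigenvalue rigidity, spectral sequences or explicit determinant moments. The proofs also strengthen the theorems: errors $n^c$ become $\log n$, and the gap asymptotic holds for every $\beta>0$.

## 1. Results and background

Let $n>k\ge1$, and let $Q_1,\dots,Q_k$ be independent $n\times n$ GOE matrices, with density proportional to $e^{-\operatorname{tr}Q^2/2}$. Put $q_l(x)=x^TQ_lx$ and
$$X=\{[x]\in\mathbb{RP}^{n-1}:q_1(x)=\dots=q_k(x)=0\}.$$
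By Sard's theorem, the equations are almost surely transverse. Thus $X$ is a closed manifold of dimension $n-k-1$, possibly empty. Homology has $\mathbb Z_2$ coefficients, and $b=\sum_i b_i$ is the total Betti number.

The Gaussian $\beta$-ensemble has density $C_\beta(n)e^{-\frac\beta2\sum\lambda_j^2}\prod_{j<l}|\lambda_j-\lambda_l|^\beta$, where
$$C_\beta(n)=(2\pi)^{-n/2}\beta^{n(n-1)\beta/4+n/2}\prod_{j=1}^n\frac{\Gamma(1+\beta/2)}{\Gamma(1+j\beta/2)}.$$
Let $f_{\beta,n}(\varepsilon)$ be the probability that no $\lambda_j$ lies in $(-\varepsilon,\varepsilon)$.

**Theorem A.** There is $C=C(k)$ such that, for $0\le i\le n-k-1$,
$$\mathbb E\,|b_i(X)-1|\le n^{C}e^{-|i-n/2|}.$$
In particular, $\mathbb Eb_i(X)=1+O(n^{-M})$ uniformly for $|i-n/2|\ge(C+M)\log n$.

**Theorem B.** For every $\beta>0$,
$$f'_{\beta,n}(0)=-2n\frac{C_\beta(n)}{C_\beta(n-1)}\,\mathbb E_{\beta,n-1}|\lambda_1\cdots\lambda_{n-1}|^\beta\ \sim\ -\frac{2\sqrt2}{\pi}\sqrt n .$$
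For $\beta=1$, the error in the asymptotic is $O(\log n)$.

**Theorem C.** For $k=2$,
$$\mathbb Eb(X)=n-\sqrt{\pi/2}\,f'_{1,n}(0)+O(\log n)=n+\frac2{\sqrt\pi}\sqrt n+O(\log n).$$

The volume of the set of singular Hermitian matrices follows as Corollary 8.

### Previous results

Lerario and Lundberg [LL] proved:

- $\mathbb Eb_i(X)=1+O(n^{-M})$ for $|i-n/2|\ge n^\alpha$;
- the exact formula in Theorem B, and its asymptotic for $\beta=1,2,4$;
- Theorem C with error $O(n^c)$ for every $c>0$, improving Lerario's $n+o(n)$ [L2].

I know of no later improvement or different proof of their Betti number theorems. Summing Theorem A gives their statement about $\sum_{i\in nJ}\mathbb Eb_i(X)$. That statement must be read with $i\le\dim X$ and, in view of Theorem C, with $J$ bounded away from $1/2$.

For $\beta=1,2,4$, the asymptotic in Theorem B also follows from the classical determinantal and Pfaffian density formulas [M]. For even $\beta$ it follows from duality and multidimensional steepest descent [DL, SF].

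### What is new

The main contribution is the following set of replacements, each proved in full.

| Ingredient in [LL] | Replacement |
|---|---|
| The rigidity theorem [EYY] | A second-order Taylor inequality (Proposition 2) |
| The spectral sequence [AL] | One Hessian computation (Lemma 3) |
| The complexity bound [L3] | One Bézout count (Lemma 4) |
| Three determinant-moment formulas [M, GW] and their separate asymptotics | One scalar recursion for all $\beta$ (Section 4) |
| The theory of pencils [L1] | One Mayer–Vietoris sequence (Lemma 6) |

The logarithmic bounds in Theorems A and C, and the asymptotic for arbitrary $\beta$, are by-products.

The angle used below is a Prüfer phase, in the tradition of Valkó and Virág [VV]. Related two-step and Fourier recursions appear in [TV] and [FTW]. Much more general results on eigenvalue counts, with much longer proofs, are in [NV, BMP, LP]. We use none of them. Near the eigenvalue $0$, a few moment computations suffice.

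Apart from textbook facts, we use two published results.

**Tridiagonal model [DE].** Let $a_j\sim N(0,1/\beta)$ and $c_j>0$, with $2\beta c_j^2\sim\chi^2_{\beta j}$, all be independent. Let $T_n$ be the symmetric tridiagonal matrix with diagonal $a_1,\dots,a_n$ and off-diagonal $c_1,\dots,c_{n-1}$. Its eigenvalues form the Gaussian $\beta$-ensemble. For $\beta=1$, this is Householder reduction of a GOE matrix.

**Bihomogeneous Bézout bound [MS].** A system of $a+b$ polynomial equations on $\mathbb C^a\times\mathbb C^b$, of bidegrees at most $(d_l,e_l)$, has at most as many isolated solutions as the coefficient of $u^av^b$ in $\prod_l(d_lu+e_lv)$.

## 2. The signature as a sum of small angles

Fix $\beta>0$ and $t\ge1$. Throughout, $|\delta|\le t/\sqrt n$ and $j\le n$. Implied constants may depend on $\beta$ and $t$, but not on $j,n,\delta$. Write $\mathbb E_j$ for conditional expectation given $T_j$.

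Let $D_j=\det(T_j+\delta I)$ and $D_0=1$. The pivots $d_j=D_j/D_{j-1}$ are almost surely nonzero and satisfy
$$d_1=a_1+\delta,\qquad d_j=a_j+\delta-c_{j-1}^2/d_{j-1}.$$
By Sylvester's law of inertia, the signature of $T_j+\delta I$ is $\sigma_j=\sum_{l\le j}\operatorname{sgn}d_l$. Set $s_j=\sqrt{j/2}$ and
$$\psi_j=-\arctan\frac{s_j}{d_j},\qquad \theta_j=\frac\pi2\sigma_j+\psi_j,\qquad R_j=\frac{|D_j|}{s_1\cdots s_j\cos\psi_j},\tag{1}$$
with $\psi_0=\theta_0=0$ and $R_0=1$. Note that $|\theta_j-\frac\pi2\sigma_j|<\frac\pi2$.

The new randomness at step $j$ is
$$\alpha_j=\frac{a_j+\delta}{s_j},\qquad \xi_j=\frac{c_{j-1}^2}{s_{j-1}s_j}-1\quad(\xi_1=0).$$
These variables are independent of each other and of $T_{j-1}$. Their $p$-th absolute moments are $O_p(j^{-p/2})$, and for $j\ge2$,
$$\mathbb E\alpha_j=\frac\delta{s_j}=O(1/j),\qquad \mathbb E\xi_j=-\frac1{2j}+O(j^{-2}),\qquad \operatorname{Var}\alpha_j=\operatorname{Var}\xi_j=\frac2{\beta j}.\tag{2}$$

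**Lemma 1.** Let $w_j=\mathrm i e^{-\mathrm i\psi_{j-1}}(\alpha_j\cos\psi_{j-1}+\xi_j\sin\psi_{j-1})$. Then, with the principal argument,
$$\theta_j-\theta_{j-1}=\arg(1+w_j),\qquad R_j/R_{j-1}=|1+w_j|.$$

*Proof.* The pivot recursion reads $d_j/s_j=\alpha_j+(1+\xi_j)\tan\psi_{j-1}$. Hence
$$1+w_j=\frac{1+\mathrm i d_j/s_j}{1+\mathrm i\tan\psi_{j-1}}.$$
Numerator and denominator have positive real part, so the argument is
$$\arctan(d_j/s_j)-\psi_{j-1}=\tfrac\pi2\operatorname{sgn}d_j+\psi_j-\psi_{j-1}.$$
The modulus is $|d_j|\cos\psi_{j-1}/(s_j\cos\psi_j)$. ∎

Let $\iota(A)$ be the number of positive eigenvalues of $A$. Write $\omega Q=\sum_l\omega_lQ_l$ and
$$\mu=\max_{\omega\in S^{k-1}}\iota(\omega Q).$$

**Proposition 2.** For some $C=C(k)$, we have $\mathbb Ee^{\mu-n/2}\le n^C$. Consequently $\mathbb E\mu=n/2+O(\log n)$.

*Proof.* The constant $C$ may change from line to line. Take $\beta=1$ and $\delta=n^{-1/2}$. Since the argument is bounded, Taylor's formula gives, for all $w\ne-1$,
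$$e^{\arg(1+w)/\pi}\le1+\operatorname{Im}w/\pi+C|w|^2 .$$
By Lemma 1 and (2), $\mathbb E_{j-1}e^{(\theta_j-\theta_{j-1})/\pi}\le1+C/j$. Also $\iota(T_n+\delta I)-n/2=\sigma_n/2\le\theta_n/\pi+1/2$. Therefore
$$\mathbb Ee^{\iota(T_n+\delta I)-n/2}\le e^{1/2}\prod_{j\le n}(1+C/j)\le n^{C}.\tag{3}$$
Each $\omega Q$ with $|\omega|=1$ is a GOE matrix, so (3) holds with $\omega Q$ in place of $T_n$.

We finish with a net, as in [LL]. The variable $L^2=\sum_l\operatorname{tr}Q_l^2$ is $\chi^2_{kn(n+1)/2}$. Markov's inequality for $e^{L^2/4}$ gives $\mathbb P(L>Kn)\le e^{-n^2}$, where $K=2\sqrt{k+1}$.

Choose a $\delta/(Kn)$-net of $S^{k-1}$ with at most $n^C$ points. If $L\le Kn$, every unit $\omega$ satisfies $\omega Q\preceq\omega'Q+\delta I$ for some net point $\omega'$. Thus
$$\mathbb Ee^{\mu-n/2}\le\sum_{\omega'}\mathbb Ee^{\iota(\omega'Q+\delta I)-n/2}+e^{n/2-n^2}\le n^C.$$
Jensen's inequality gives $\mathbb E\mu\le n/2+C\log n$. Considering $\pm Q_1$ gives $\mu\ge n/2$ almost surely. ∎

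## 3. Proof of Theorem A

Write $P=\mathbb{RP}^{n-1}$. The next two lemmas hold for every transverse intersection of $k$ quadrics.

The first is obtained in [LL] from a spectral sequence; see [LaLi] for related connectivity results. Our proof follows the pattern of Bott's proof of the Lefschetz theorem [Bo].

**Lemma 3.** If $0\le i<n-\mu-k-2$, then $b_i(X)=1$.

*Proof.* Define $g$ on $P$ by $g([x])=\sum_lq_l(x)^2$ for $|x|=1$. Fix $[x]\notin X$ and put $\omega=(q_1(x),\dots,q_k(x))\ne0$.

The form $\omega Q$ is nonpositive on a subspace of dimension at least $n-\mu$. Let $v$ be a unit vector in that subspace, orthogonal to $x,Q_1x,\dots,Q_kx$. Then $q_l(x\cos s+v\sin s)=\omega_l\cos^2s+q_l(v)\sin^2s$, so
$$g([x\cos s+v\sin s])=|\omega|^2+2s^2\big(v^T(\omega Q)v-|\omega|^2\big)+O(s^4).$$
The coefficient of $s^2$ is negative. Hence the Hessian of $g$ has at least $m=n-\mu-k-1$ negative eigenvalues at every point outside $X$.

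By transversality, $\{g\le\varepsilon\}$ is a tubular neighbourhood of $X$ for a small regular value $\varepsilon>0$. Make $g$ Morse on $\{g>\varepsilon\}$ by a $C^2$-small perturbation supported there. By compactness, this preserves the Hessian bound.

Up to homotopy, $P$ is therefore obtained from $X$ by attaching cells of dimension at least $m$. So $H_i(X)\cong H_i(P)=\mathbb Z_2$ for $0\le i<m-1$. ∎

Polynomial bounds on $b(X)$ go back to Barvinok [Ba]. The following count of critical points is familiar in optimization [NR].

**Lemma 4.** $b(X)\le2^{k}\binom n{k+1}$.

*Proof.* For a generic symmetric $Q_0$, the function $x^TQ_0x$ (with $|x|=1$) is Morse on $X$, since it is a generic height function for the embedding $[x]\mapsto xx^T$. Each critical point gives two solutions $(\pm x,y)\in\mathbb R^n\times\mathbb R^{k+1}$ of
$$Q_0x=y_0x+\sum_{l=1}^ky_lQ_lx,\qquad x^Tx=1,\qquad q_1(x)=\dots=q_k(x)=0.$$
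The Jacobian of this system is the bordered Hessian. It is invertible because the constraints are transverse and the critical point is nondegenerate. So these solutions are isolated over $\mathbb C$.

Their number is at most the coefficient of $u^nv^{k+1}$ in $(u+v)^n(2u)^{k+1}$, which is $2^{k+1}\binom n{k+1}$. Apply the Morse inequalities. ∎

*Proof of Theorem A.* Poincaré duality gives $b_i(X)=b_{n-k-1-i}(X)$. The smaller of these two indices is at most $n/2-|i-n/2|$. By Lemma 3, $b_i(X)\ne1$ therefore forces
$$\mu-n/2\ge|i-n/2|-k-2.$$
By Proposition 2, this has probability at most $n^Ce^{k+2-|i-n/2|}$. By Lemma 4, $|b_i(X)-1|\le(2n)^{k+1}$ almost surely. Multiply the two bounds. ∎

## 4. Proof of Theorem B

Let $\rho_n$ be the one-point density of the ensemble, of total mass $n$. It is even. Fixing one eigenvalue in the joint density gives
$$\rho_n(x)=n\frac{C_\beta(n)}{C_\beta(n-1)}e^{-\beta x^2/2}\,\mathbb E|\det(T_{n-1}+xI)|^\beta.\tag{4}$$
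For fixed $n$, the probability of two or more eigenvalues in $(-\varepsilon,\varepsilon)$ is $O(\varepsilon^2)$. Hence $1-f_{\beta,n}(\varepsilon)=\int_{-\varepsilon}^\varepsilon\rho_n+O(\varepsilon^2)$, and
$$f'_{\beta,n}(0)=-2\rho_n(0).\tag{5}$$
This proves the exact formula.

For the asymptotic, we compute the integral of $\rho_n$ over $[-t/\sqrt n,t/\sqrt n]$ and then show that $\rho_n$ is nearly constant there. Both facts come from taking two steps of Lemma 1 at a time, which cancels the dependence on the angle.

**Lemma 5.** For $1\le j\le n-2$, define $W$ by $1+W=(1+w_{j+1})(1+w_{j+2})$. Then $\mathbb E_j|W|^p=O_p(j^{-p/2})$. Moreover, up to errors $O(j^{-3/2})$,
$$\mathbb E_jW=-\frac1{2j}+\mathrm i\delta\sqrt{2/j},\qquad \mathbb E_jW^2=0,\qquad \mathbb E_j|W|^2=\frac4{\beta j}.$$

*Proof.* The moment bound follows from $|w_l|\le|\alpha_l|+|\xi_l|$. Put $\zeta_l=e^{-2\mathrm i\psi_l}$. By (2), up to errors $O(l^{-2})$,
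$$\mathbb E_{l}w_{l+1}=\frac{\mathrm i\delta(1+\zeta_l)}{\sqrt{2l}}-\frac{1-\zeta_l}{4l},\qquad \mathbb E_{l}w_{l+1}^2=-\frac{2\zeta_l}{\beta l},\qquad \mathbb E_{l}|w_{l+1}|^2=\frac2{\beta l}.$$
Add these formulas for $l=j$ and $l=j+1$, and apply $\mathbb E_j$. By (1), $\zeta_l=(-1)^le^{-2\mathrm i\theta_l}$, so $\zeta_{j+1}=-\zeta_j+O(|w_{j+1}|)$. The terms containing $\zeta$ therefore cancel up to $O(j^{-3/2})$.

The cross terms $w_{j+1}w_{j+2}$ and $\overline{w_{j+1}}w_{j+2}$ contribute $O(j^{-3/2})$, because $\mathbb E_{j+1}w_{j+2}=O(1/j)$. So do all terms of degree three or four. ∎

From now on, $n\to\infty$ through integers of one parity, and $J$ is a large fixed integer of that parity.

### Step 1. The integral of the density

Take $\delta=t/\sqrt n$. For all $w\neq-1$, we have $\arg(1+w)=\operatorname{Im}(w-w^2/2)+O(|w|^3)$. Lemmas 1 and 5 give
$$\mathbb E(\theta_{j+2}-\theta_j)=\operatorname{Im}\mathbb E(W-W^2/2)+O(j^{-3/2})=\delta\sqrt{2/j}+O(j^{-3/2}).$$
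Summing over $j=J,J+2,\dots,n-2$ yields
$$\mathbb E\theta_n=\mathbb E\theta_J+\sqrt2\,t+o(1)+O(J^{-1/2}).$$

The variable $\theta_J$ is bounded, and is almost surely continuous in $\delta$ at $0$. At $\delta=0$, it changes sign when all the $a_j$ do. Thus $\mathbb E\theta_J\to0$. Letting $J\to\infty$ shows that $\mathbb E\theta_n\to\sqrt2\,t$.

Since $\rho_n$ is even, $\mathbb E\sigma_n=\int_{-\delta}^\delta\rho_n$. By (1),
$$\limsup_{n}\left|\int_{-t/\sqrt n}^{t/\sqrt n}\rho_n-\frac{2\sqrt2}\pi t\right|\le1.\tag{6}$$

### Step 2. The density is nearly constant

Let $\delta=\delta_n$ be any sequence with $|\delta_n|\le t/\sqrt n$. For $m\in\mathbb Z$, put
$$h_j(m)=j^{-\beta/4}\,\mathbb E\big[R_j^\beta e^{2\mathrm im\theta_j}\big],$$
so that $|h_j(m)|\le h_j(0)$.

By Lemma 1, passing from $j$ to $j+2$ multiplies the random variable in brackets by $F=|1+W|^\beta e^{2\mathrm im\arg(1+W)}$. With $u=\beta/2+m$ and $v=\beta/2-m$,
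$$F=1+uW+v\overline W+uv|W|^2+\tbinom u2W^2+\tbinom v2\overline W^2+O\big((1+|m|)^3(|W|^3+|W|^{3+\beta})\big).$$
For $|W|\le1/2$, this is Taylor's formula for $(1+W)^u(1+\overline W)^v$. For $|W|>1/2$, the error term dominates every other term.

Apply Lemma 5, and use $(j/(j+2))^{\beta/4}=1-\beta/(2j)+O(j^{-2})$. We obtain
$$h_{j+2}(m)=\Big(1-\frac{4m^2}{\beta j}+2\mathrm im\delta\sqrt{2/j}\Big)h_j(m)+O\big((1+|m|)^3j^{-3/2}\big)\,h_j(0).\tag{7}$$

*The case $m=0$.* Here (7) gives $h_j(0)=O(1)$ and $h_n(0)=h_J(0)(1+O(J^{-1/2}))$. Hence there is $H>0$, possibly depending on the parity, such that
$$h_n(0)=H+O(n^{-1/2})\qquad\text{when }\delta=0.\tag{8}$$
For fixed $J$, $h_J(0)$ is continuous in $\delta$, because $R_J^2=(D_J^2+s_J^2D_{J-1}^2)/(s_1\cdots s_J)^2$. Letting $n\to\infty$ and then $J\to\infty$ shows that $h_n(0)\to H$ along our sequence $\delta_n$ too.

*The case $m\ne0$.* For fixed $m$, the imaginary part of the multiplier in (7) is $O(1/j)$. Its modulus is thus at most $1-2m^2/(\beta j)$ for large $j$. Since $\sum1/j$ diverges, iterating from $J$ gives $\limsup_n|h_n(m)|=O_m(J^{-1/2})$. So $h_n(m)\to0$.

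Now let $G(\theta)=|\cos(\theta-n\pi/2)|^\beta$. This continuous $\pi$-periodic function depends only on the parity of $n$. By (1),
$$\frac{\mathbb E|D_n|^\beta}{(s_1\cdots s_n)^\beta n^{\beta/4}}=n^{-\beta/4}\,\mathbb E\big[R_n^\beta G(\theta_n)\big].\tag{9}$$
Approximate $G$ uniformly by linear combinations of the $e^{2\mathrm im\theta}$. The two cases above show that (9) tends to $H$ times the mean of $G$. This limit is positive and independent of the sequence $\delta_n$.

By (4), it follows that $\rho_n(x)/\rho_n(0)\to1$ uniformly for $|x|\le t/\sqrt n$. Inserting this in (6) gives
$$\limsup_n\left|\frac{\rho_n(0)}{\sqrt n}-\frac{\sqrt2}\pi\right|\le\frac1{2t}.$$
Let $t\to\infty$. With (5), this proves the asymptotic for every $\beta>0$.

### Step 3. The error term for $\beta=1$

Take $\delta=0$ and $m\ne0$. We claim that $|h_j(m)|\le B|m|/\sqrt j$ for a large absolute constant $B$.

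For $j\le4m^2+1$, this follows from $h_j(0)=O(1)$. For $j\ge4m^2$, induction and (7) give
$$|h_{j+2}(m)|\le\Big(1-\frac{4m^2}j\Big)\frac{B|m|}{\sqrt j}+\frac{B|m|^3}{j^{3/2}}\le\Big(1-\frac1j\Big)\frac{B|m|}{\sqrt j}\le\frac{B|m|}{\sqrt{j+2}}.$$

The Fourier coefficients of $G$ are $O(m^{-2})$, and
$$\sum_{m\ge1}m^{-2}\min(1,m/\sqrt n)=O(n^{-1/2}\log n).$$
Together with (8), this shows that (9) is a constant plus $O(n^{-1/2}\log n)$.

Formula (4) reads $\rho_{n+1}(0)=\mathbb E|D_n|/\big(\sqrt2\,\Gamma(\frac{n+1}2)\big)$. By Stirling's formula, $s_1\cdots s_n/\Gamma(\frac{n+1}2)$ is a constant times $n^{1/4}(1+O(1/n))$. So $\rho_{n+1}(0)=H'\sqrt n+O(\log n)$ along each parity. Step 2 identifies $H'=\sqrt2/\pi$. ∎

## 5. Proof of Theorem C

Let $Q(\phi)=Q_1\cos\phi+Q_2\sin\phi$. Almost surely, $\det Q(\phi)$ has only simple zeros. Indeed, the discriminant of this binary form is a polynomial in the entries, and it is nonzero at $Q_1=I$, $Q_2=\operatorname{diag}(1,\dots,n)$. Let $2r$ be the number of zeros on the circle.

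The next formula is derived in [LL] from [AL, L1]. We use the incidence space $Y$ from Agrachev's approach [AL] and compute its homology directly.

**Lemma 6.** Almost surely, $b(X)$ equals $3n-4\mu+r$ or $3n-4\mu+r-2$.

*Proof.* Let $U=P\setminus X$ and
$$Y=\{(\phi,[x])\in S^1\times P:x^TQ(\phi)x>0\}.$$
The projection $Y\to U$ is a bundle of open half-circles, so $Y\simeq U$. Write $Y_A$ for the part of $Y$ over an arc $A$.

*Short arcs.* On a short open arc $A$, completing squares gives coordinates, continuous in $\phi$, in which the form is
$$|u|^2-|v|^2\qquad\text{or}\qquad|u|^2-|v|^2\pm(\phi-\phi_0)z^2.$$
The fibres of $Y_A$ are then nested. Sliding $\phi$ towards the larger fibres, and then shrinking the negative coordinates to zero, shows that $Y_A$ has the homotopy type of a linear $\mathbb{RP}^{p-1}$ in one fibre, where $p=\max_A\iota(Q(\phi))$. Thus $H_i(Y_A)\to H_i(P)$ is an isomorphism for $i<p$, and $H_i(Y_A)=0$ for $i\ge p$.

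*Gluing.* Cover the circle by an even number of such arcs $A_l$, in cyclic order. Arrange that only consecutive arcs meet and that the overlaps contain no zeros. Let $p_l$ be the value of $\iota$ on $A_l\cap A_{l+1}$.

The maximum of $\iota$ on $A_l$ is $\max(p_{l-1},p_l)$. The cyclic sequence $(p_l)$ has $r$ unit steps up and $r$ unit steps down. Its maximum is $\mu$. Its minimum is $n-\mu$, because $Q(\phi+\pi)=-Q(\phi)$.

The Mayer–Vietoris sequence for the even and odd arcs contains the maps
$$\partial_i:\bigoplus_lH_i(Y_{A_l\cap A_{l+1}})\to\bigoplus_lH_i(Y_{A_l}).$$
By the local description, $\partial_i$ is the boundary map of a subgraph of a cycle. Its edges are the $l$ with $p_l>i$, and its vertices are the $l$ with $\max(p_{l-1},p_l)>i$. So $\ker\partial_i$ has dimension $1$ for $0\le i<n-\mu$ and vanishes otherwise. Therefore
$$b(U)=\sum_i(\dim\ker\partial_i+\dim\operatorname{coker}\partial_i)=2(n-\mu)+\sum_l\big(\max(p_{l-1},p_l)-p_l\big)=2(n-\mu)+r.$$
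The same sequence gives $H_i(U)=0$ for $i>\mu$.

*Duality.* Since $U$ contains a linear $\mathbb{RP}^{\mu-1}$, the rank $\kappa$ of $H_*(U)\to H_*(P)$ is $\mu$ or $\mu+1$. The duality $H^i(X)\cong H_{n-1-i}(P,U)$ and the exact sequence of the pair give $b(X)=n+b(U)-2\kappa$. ∎

The last lemma is a Kac–Rice computation. We state it also for complex and quaternionic Hermitian matrices ($\beta=2,4$), with density proportional to $e^{-\beta\operatorname{tr}Q^2/2}$. In each case, $\det$ is the product of the $n$ real eigenvalues, a polynomial of degree $n$.

**Lemma 7.** $\mathbb Er=\sqrt{2\pi/\beta}\,\rho_n(0)$.

*Proof.* Let $\lambda_l(\phi)$ be the ordered eigenvalues of $Q(\phi)$. They are Lipschitz in $\phi$. Let $Z(y)$ count the pairs $(l,\phi)$ with $\lambda_l(\phi)=y$. The one-dimensional area formula gives
$$\int_{-\varepsilon}^\varepsilon Z(y)\,dy=\int_0^{2\pi}\sum_l\mathbf 1_{\{|\lambda_l(\phi)|<\varepsilon\}}|\lambda_l'(\phi)|\,d\phi .$$

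For fixed $\phi$, the derivative $Q'(\phi)$ is an independent copy of $Q(\phi)$. Also $\lambda_l'=v_l^*Q'(\phi)v_l$, where $v_l$ is a unit eigenvector. Given $Q(\phi)$, this has law $N(0,1/\beta)$. The right side thus has expectation $2\pi\sqrt{2/(\pi\beta)}\int_{-\varepsilon}^\varepsilon\rho_n$.

Since $\det(Q(\phi)-yI)$ is a trigonometric polynomial of degree at most $n$, we have $Z(y)\le2n$ for all but finitely many $y$. Since its zeros at $y=0$ are simple, $Z(y)=2r$ for small $y$. Divide by $2\varepsilon$ and apply bounded convergence. ∎

*Proof of Theorem C.* By Lemma 6, Proposition 2 and Lemma 7,
$$\mathbb Eb(X)=3n-4\,\mathbb E\mu+\mathbb Er+O(1)=n+\sqrt{2\pi}\,\rho_n(0)+O(\log n).$$
Now apply (5) and Theorem B. ∎

**Corollary 8.** Let $\beta\in\{1,2,4\}$, $n\ge2$ and $N=n+\beta n(n-1)/2$. The set $\Sigma_{\beta,n}$ of singular Hermitian matrices of Frobenius norm one satisfies
$$\frac{|\Sigma_{\beta,n}|}{|S^{N-2}|}=-\sqrt{\frac\pi{2\beta}}\,f'_{\beta,n}(0)\sim2\sqrt{\frac n{\pi\beta}}.$$

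*Proof.* The span of $Q_1,Q_2$ cuts out a uniformly random great circle in $S^{N-1}$. Crofton's formula says that such a circle meets $\Sigma_{\beta,n}$ in $2|\Sigma_{\beta,n}|/|S^{N-2}|$ points on average. Apply Lemma 7, (5) and Theorem B. ∎

The September 2013 version of [LL] omits the factor $\beta^{-1/2}$, which comes from the variance of the ensemble. The case $n=2$ confirms that it is needed. The set $\Sigma_{2,2}$ consists of two $2$-spheres of radius $1/\sqrt2$, so the ratio is $1$, while $f'_{2,2}(0)=-2/\sqrt\pi$.

## References

- [AL] A. Agrachev, A. Lerario, *Systems of quadratic inequalities*, Proc. London Math. Soc. 105 (2012).
- [Ba] A. Barvinok, *On the Betti numbers of semialgebraic sets defined by few quadratic inequalities*, Math. Z. 225 (1997).
- [BMP] P. Bourgade, K. Mody, M. Pain, *Optimal local law and central limit theorem for β-ensembles*, arXiv:2103.06841.
- [Bo] R. Bott, *On a theorem of Lefschetz*, Michigan Math. J. 6 (1959).
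- [DE] I. Dumitriu, A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys. 43 (2002).
- [DL] P. Desrosiers, D.-Z. Liu, *Asymptotics for products of characteristic polynomials in classical β-ensembles*, arXiv:1112.1119.
- [EYY] L. Erdős, H.-T. Yau, J. Yin, *Rigidity of eigenvalues of generalized Wigner matrices*, Adv. Math. 229 (2012).
- [FTW] R. Feng, G. Tian, D. Wei, *The Berry–Esseen theorem for circular β-ensemble*, arXiv:1905.09448.
- [GW] D. Gayet, J.-Y. Welschinger, *Betti numbers of random real hypersurfaces and determinants of random symmetric matrices*, arXiv:1207.1579.
- [L1] A. Lerario, *Convex pencils of real quadratic forms*, Discrete Comput. Geom. 48 (2012).
- [L2] A. Lerario, *Random matrices and the average topology of the intersection of two quadrics*, Proc. Amer. Math. Soc. 143 (2015).
- [L3] A. Lerario, *Complexity of intersections of real quadrics and topology of symmetric determinantal varieties*, arXiv:1211.1444.
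- [LaLi] M. Larsen, A. Lindenstrauss, *The higher connectivity of intersections of real quadrics*, arXiv:math/0508388.
- [LL] A. Lerario, E. Lundberg, *Gap probabilities and applications to geometry and random topology*, arXiv:1309.5661. Published as *Gap probabilities and Betti numbers of a random intersection of quadrics*, Discrete Comput. Geom. 55 (2016).
- [LP] G. Lambert, E. Paquette, *Bulk asymptotics of the Gaussian β-ensemble characteristic polynomial*, arXiv:2508.01458.
- [M] M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.
- [MS] A. Morgan, A. Sommese, *A homotopy for solving general polynomial systems that respects m-homogeneous structures*, Appl. Math. Comput. 24 (1987).
- [NR] J. Nie, K. Ranestad, *Algebraic degree of polynomial optimization*, SIAM J. Optim. 20 (2009).
- [NV] J. Najnudel, B. Virág, *Uniform point variance bounds in classical beta ensembles*, arXiv:1904.00858.
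- [SF] B.-J. Shen, P. J. Forrester, *Moments of characteristic polynomials for classical β ensembles*, arXiv:2502.07142.
- [TV] T. Tao, V. Vu, *A central limit theorem for the determinant of a Wigner matrix*, Adv. Math. 231 (2012).
- [VV] B. Valkó, B. Virág, *Continuum limits of random matrices and the Brownian carousel*, Invent. Math. 177 (2009).
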